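\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\mbeta}{\mathring\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
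\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Rotation domains and Herman rings: a short proof]{A short proof of the existence of exotic rotation domains and Herman rings for quadratic H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krikorian proved that, among the quadratic H\'enon maps of $\C^2$ with Jacobian close to $e^{2\pi i/3}$, some have rank 2 rotation domains without fixed points and others have attracting Herman rings. His proof rests on a computer-assisted construction of a periodic orbit of a polynomial vector field, followed by renormalization and a KAM theory of commuting pairs. We give a short proof of these theorems, in the same parameter ranges, that uses no numerical computation. The periodic orbit is obtained by continuation from a resonant singular point, and the a priori bounds come from the positivity of its Fourier coefficients. One Newton iteration, uniform in the distance to the resonance, then transfers it to the H\'enon map.
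\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{H\'enon maps, rotation domains and Herman rings}\label{sec:intro}

\subsection{H\'enon maps}
For $\beta,c\in\C$, the formula
$$h_{\beta,c}(x,y)=\bigl(e^{i\pi\beta}(x^2+c)-e^{2\pi i\beta}y,\ x\bigr)$$
defines an automorphism of $\C^2$ with Jacobian $e^{2\pi i\beta}$. It is called \emph{conservative} if $\beta\in\R$ and \emph{dissipative} if $\Im\beta>0$. The involution $\sigma(x,y)=(\bar y,\bar x)$ satisfies
\begin{equation}\label{eq:rev}
\sigma\circ h_{\beta,c}\circ\sigma=h_{\bar\beta,\bar c}^{-1},
\end{equation}
so real parameters give reversible maps. The fixed points $(t_\pm,t_\pm)$ are given by
\begin{equation}\label{eq:fixed}
t_\pm=\cos\pi\beta\pm\sqrt{\cos^2\pi\beta-c}.
\end{equation}
If $t_\pm=\cos2\pi\alpha_\pm$, the multipliers at $(t_\pm,t_\pm)$ are $e^{2\pi i(\beta/2+\alpha_\pm)}$ and $e^{2\pi i(\beta/2-\alpha_\pm)}$.

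Let $K^+$ be the set of points with bounded forward orbit. We use the following standard facts \cite{FM,BS1}. The forward iterates are uniformly bounded on compact subsets of $K^+$. The components of $\operatorname{int}K^+$ are Fatou components, and they are bounded if the map is conservative.

\subsection{Rotation domains}
A bounded Fatou component $\Omega$ of a conservative H\'enon map is called a \emph{rotation domain}. If $\Omega$ is invariant, the limits of iterates form a compact abelian Lie group acting on $\Omega$. Its dimension, the \emph{rank} of $\Omega$, is 1 or 2 \cite{BS2}. Siegel's theorem produces rotation domains around Diophantine elliptic fixed points. Bedford \cite{B} asked whether every rotation domain contains a fixed point, and Ushiki's experiments \cite{U1} suggested a negative answer.

\begin{defin}
A rotation domain is \emph{exotic} if it has rank 2 and contains no fixed point.
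\end{defin}

\subsection{Herman rings}
For dissipative maps, the classification of recurrent Fatou components \cite{BS2} allows basins of attraction of points, of disks and of annuli. Whether annuli occur remained open for a long time.

\begin{defin}
An \emph{attracting Herman ring} with rotation number $\omega\in\R\setminus\mathbb Q$ is an invariant embedded holomorphic annulus on which the map is conjugate to $u\mapsto e^{2\pi i\omega}u$, which attracts an open neighborhood of itself, and which lies in a Fatou component without fixed points.
\end{defin}

The last condition rules out sub-annuli of attracting Siegel disks.

\subsection{Earlier work}
Both existence questions were settled by Krikorian \cite{K}, whose proof is the only written one we know of. Ushiki \cite{U2} reports that Buff found Herman rings for real parameters. Yampolsky \cite{Y} proved that one-dimensional Herman rings persist, in codimension one, under small two-dimensional perturbations; see also \cite{GY}. Cao \cite{Cao} used a KAM theorem with a correction term to construct rotation domains on projective K3 surfaces.

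We take from \cite{K} the resonance $\beta=1/3$, the rescaling, the model vector field and the symmetric Fourier form of its periodic orbit. The uses we make of the constant divergence, of a transverse dilation and of reversibility also follow \cite{K}. No result of that paper is assumed. The birth of invariant complex curves at a resonant singular point goes back to Pyartli \cite{P}, and following a branch of solutions by means of a sign condition is a classical device \cite{Ra}. Our Newton scheme is that of R\"ussmann \cite{Ru} and Zehnder \cite{Z}, with parameters adjusted to prescribed frequencies as in \cite{A,M}. The main new step is the proof of Theorem \ref{theo:orbit}, which replaces the computer-assisted part of \cite{K}.

\section{Results}

Following \cite{K}, for $\delta>0$ and $\tau,\mbeta\in\C$ we put $\vartheta=\delta\mbeta$ and
$$\beta=\tfrac13+\vartheta,\quad \alpha=\tfrac16+\vartheta(\tau-\tfrac12),\quad c_\delta(\tau,\mbeta)=2\cos2\pi\alpha\,\cos\pi\beta-\cos^22\pi\alpha.$$
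The function $m(\tau,\vartheta)=(\cos\pi\beta-\cos2\pi\alpha)/(\sqrt3\pi\vartheta)$ is entire and $m(\tau,0)=\tau-1$. One has
\begin{equation}\label{eq:kappa}
c_\delta(\tau,\mbeta)=\cos^2\pi\beta+3\pi^2\vartheta^2(4\kappa-1),\qquad \kappa=\tfrac14\bigl(1-m(\tau,\vartheta)^2\bigr).
\end{equation}

\subsection{Existence of exotic rotation domains}
For small $\delta$, let $\tau_\delta:(-1,1)^2\to\C$ be any $C^2$ functions such that $c_\delta(\tau_\delta(t,\mbeta),\mbeta)$ is real and $\tau_\delta(t,\mbeta)\to1+it$ uniformly as $\delta\to0$. Such functions are obtained by solving $\Re m(x+it,\delta\mbeta)=0$ for real $x$ near 1. Theorems A, A$'$ and B below are the main theorems of \cite{K}.

\begin{thmA}[Elliptic case]
For every small enough $\delta>0$ there is a set $E^{\rm ell}_\delta\subset(-1,1)^2$ of positive measure such that, if $(\tau,\mbeta)\in E^{\rm ell}_\delta$, $\beta=\frac13+\delta\mbeta$ and $c=c_\delta(\tau,\mbeta)$, then $h_{\beta,c}$ has an exotic rotation domain, and each of its fixed points lies in a Siegel domain.
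\end{thmA}

\begin{thmAp}[Hyperbolic case]
For every small enough $\delta>0$ there is a set $E^{\rm hyp}_\delta\subset(-1,1)^2$ of positive measure such that, if $(t,\mbeta)\in E^{\rm hyp}_\delta$, $\beta=\frac13+\delta\mbeta$ and $c=c_\delta(\tau_\delta(t,\mbeta),\mbeta)$, then $h_{\beta,c}$ has an exotic rotation domain, and its fixed points are hyperbolic.
\end{thmAp}

In view of \eqref{eq:kappa} we shall work with parameters $(b,\kappa)$, where
\begin{equation}\label{eq:param}
\beta=\tfrac13+\delta b,\qquad c=\cos^2\pi\beta+3\pi^2\delta^2b^2(4\kappa-1).
\end{equation}
The elliptic case is $\kappa<1/4$ and the hyperbolic case is $\kappa>1/4$. Both theorems follow from one statement, which covers a larger range.

\begin{thmC}
Let $\cK\subset(-5/16,\infty)$ be a nonempty open interval. For every small enough $\delta>0$ there is a compact set of positive measure of parameters $(b,\kappa)\in(\frac12,\frac32)\times\cK$ for which the map $h_{\beta,c}$ given by \eqref{eq:param} has an invariant exotic rotation domain.
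\end{thmC}

\subsection{Existence of Herman rings}

\begin{thmB}
There are $\mbeta_0>0$, $\varphi_0\in(0,1/10)$ and $\delta_0>0$ with the following property. Let $\mbeta_1\in(\mbeta_0/2,\mbeta_0)$, $\varphi\in(\varphi_0/2,\varphi_0)$ and $\delta\in(0,\delta_0)$. Then there are open intervals $I$ and $I'\ni\mbeta_1$, a set $A\subset I$ of positive measure and a $C^1$ map $\check\tau:I\times I'\to\C$, with each $\check\tau(\cdot,\mbeta)$ an embedding, such that for all $\omega\in A$ and $\mbeta\in I'$ the map $h_{\beta,c}$ with
$$\beta=\tfrac13+\delta\mbeta e^{i\varphi},\qquad c=c_\delta\bigl(\check\tau(\omega,\mbeta),\mbeta e^{i\varphi}\bigr)$$
has an attracting Herman ring with rotation number $\omega$.
\end{thmB}

\begin{rem}
The statement printed in \cite{K} omits the factor $e^{i\varphi}$, without which the map would be conservative, and does not display the dependence of $\check\tau$ on $\mbeta$. Both appear in the proof given in \cite[Section 14]{K}, and we have restored them.
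\end{rem}

\section{Sketch of the proof}

\subsection{The vector field}
Let $j=e^{2\pi i/3}$ and $J=\diag(1,j)$. After one quadratic change of variables and a rescaling (Section \ref{sec:vf}), the H\'enon map becomes $J\circ(\id+2\pi i\delta bX_\kappa)+O(\delta^{4/3})$, where
$$X_\kappa(z,w)=\bigl(z^2+\kappa-\tfrac14-w^3,\ w(1-2z)\bigr).$$
Up to an affine change of variables, $2\pi iX_\kappa$ is the vector field of \cite{K}. We need no higher order normal form.

\subsection{The periodic orbit}
Setting $w=v^2$ turns $X_\kappa$ into the scalar equation $v''-v'+\kappa v=v^7$. At $\kappa=-5/16$ the zero $(3/4,0)$ of $X_\kappa$ has the resonant eigenvalues $3/2$ and $-1/2$. A solution that is periodic in imaginary time bifurcates there, and all its Fourier coefficients are positive. (Positivity is suggested by the table of coefficients of $w$ in \cite[Section 16]{K}.) Positivity bounds both the frequency and the amplitude, so the branch continues to every $\kappa>-5/16$. The result is stated in Section \ref{sec:annulus} and proved in Section \ref{sec:orbit}.

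\subsection{From the vector field to the map}
Near this orbit the H\'enon map is a diagonal linear map plus an error $o(\delta)$. The small divisors carry a factor $\delta$, but so does the nonlinearity, and the two factors cancel in Newton's method (Section \ref{sec:kam}). This makes renormalization unnecessary. Comparing two solutions of the conjugacy equation then gives the reality of the parameters, the measure estimate and the $C^1$ dependence.

\subsection{Absence of fixed points}
Averaging a polynomial along orbits extends the angular coordinate of the annulus to a nowhere vanishing eigenfunction on the whole Fatou component (Section \ref{sec:crit}). This excludes fixed points in all three theorems.

\section{Notations and preliminaries}

We use the maximum norm on $\C^2$, and $\bar\zeta$ is the coordinatewise conjugate of $\zeta\in\C^2$. For $0<s<1$ let
$$U_s=\bigl\{\zeta\in\C^2:\ \bigl||\zeta_1|-1\bigr|<s,\ |\zeta_2|<s\bigr\},\qquad\|H\|_s=\sup_{U_s}|H|.$$
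A holomorphic function on $U_s$ expands in the monomials $\zeta_1^k\zeta_2^l$, with $k\in\Z$ and $l\ge0$. Averaging over rotations shows that each term is bounded on $U_s$ by the norm of the function. For $H=(H_1,H_2):U_s\to\C^2$ we denote by $[H]\in\C^2$ the pair formed by the coefficient of $\zeta_1$ in $H_1$ and that of $\zeta_2$ in $H_2$. For $p\in\C^2$ we set
$$\Lambda_p=j\,\diag(e^{2\pi i\delta p_1},e^{2\pi i\delta p_2}).$$

Besides textbook analysis and the facts recalled in Section \ref{sec:intro}, we quote two classical theorems. The first serves only for the last clause of Theorem A, and the second only for the regularity of $\check\tau$ in Theorem B.

\smallskip
\noindent\emph{Siegel's theorem} (see \cite{Z}). A holomorphic germ of $(\C^2,0)$ with multipliers $e^{2\pi ia_1},e^{2\pi ia_2}$ is linearizable if $a\in\R^2$ is Diophantine, that is, if there are $C,n>0$ with $\dist(k\cdot a,\Z)\ge C|k|^{-n}$ for all $k\in\Z^2\setminus\{0\}$. Almost every $a$ is Diophantine.

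\smallskip
\noindent\emph{Whitney's theorem} \cite{W}. Let $\cD\subset\R^n$ be compact, and let $P:\cD\to\R^n$ and $M:\cD\to\operatorname{End}(\R^n)$ be continuous. If $P(\nu')-P(\nu)=M(\nu)(\nu'-\nu)+o(|\nu'-\nu|)$ uniformly on $\cD$, then $P$ has a $C^1$ extension to $\R^n$ with $DP=M$ on $\cD$.

\section{Vector field approximation}\label{sec:vf}

From now on $h=h_{\beta,c}$ is given by \eqref{eq:param}, with $b,\kappa\in\C$, $|b-1|<1/2$ and $\kappa$ bounded. We write $B=2\pi\delta b$.

\begin{prop}\label{prop:vf}
On any fixed ball of $\C^2$, for small $\delta$, there are holomorphic embeddings $\cC_b:(z,w)\mapsto(x,y)$, holomorphic in $b$, such that
$$\cC_b^{-1}\circ h\circ\cC_b=J\circ(\id+iBX_\kappa)+O(\delta^{4/3}).$$
Moreover $\sigma\circ\cC_b(z,w)=\cC_{\bar b}(\bar z,\bar w)$, the Jacobian of $\cC_b$ is a constant times $1+O(\delta^{2/3})$, and $w$ is a polynomial in $(x,y)$.
\end{prop}

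\begin{proof}
Put $\mu=e^{i\pi\beta}$, $\hat c=c-\cos^2\pi\beta=3B^2(\kappa-\frac14)$ and
$$x=\cos\pi\beta+Z+\mu W,\qquad y=\cos\pi\beta+Z+\mu^{-1}W.$$
In these coordinates $h$ is exactly the map $(Z,W)\mapsto(Z',W')$ with
$$Z'=Z-q,\qquad W'=\mu^2W+\mu q,\qquad q=\frac{(Z+\mu W)^2+\hat c}{\mu-\mu^{-1}}.$$
Define $(z,w)$ by
\begin{align*}
z_1&=Z-\tfrac13W^2-\tfrac23ZW=\sqrt3\,Bz,\\
w_1&=W+\tfrac13W^2=-(9/2)^{1/3}B^{2/3}w,
\end{align*}
with the principal branch of $B^{2/3}$. The map $(Z,W)\mapsto(z_1,w_1)$ has real coefficients and is tangent to the identity. Its local inverse defines $\cC_b$, and the last three assertions follow.

For bounded $(z,w)$ we have $Z=O(\delta)$ and $W=O(\delta^{2/3})$. Let $d=j-j^2=i\sqrt3$. Since $\mu=-j^2+O(\delta)$, we get
\begin{align*}
W'&=\mu^2W+(2jZW-W^2)/d+O(\delta^2),\\
Z'&=Z-(jW^2-2j^2ZW+Z^2+\hat c)/d+O(\delta^{7/3}),\\
W'^2&=j^2W^2-2jW^3/d+O(\delta^{7/3}),\\
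Z'W'&=jZW-j^2W^3/d+O(\delta^{7/3}).
\end{align*}
Using $d^2=-3$, $j^2-1=jd$ and $j-1=-j^2d$, we deduce
\begin{align*}
z_1'&=z_1-(z_1^2+\hat c+\tfrac23w_1^3)/d+O(\delta^{7/3}),\\
w_1'&=\mu^2w_1+2jz_1w_1/d+O(\delta^2).
\end{align*}
As $\mu^2=je^{iB}$, this is the required formula in the variables $(z,w)$.
\end{proof}

\section{The invariant annulus of the vector field}\label{sec:annulus}

\subsection{The periodic orbit theorem}
The following theorem is proved in Section \ref{sec:orbit}.

\begin{theo}[Periodic orbit]\label{theo:orbit}
There is a nonconstant real analytic function $g:(-5/16,\infty)\to(-\infty,-1/2)$ with the following property. For each $\kappa_*>-5/16$ there is a holomorphic map $(\kappa,u)\mapsto\Gamma_\kappa(u)=(z_\kappa(u),w_\kappa(u))$, defined near $\{\kappa_*\}\times\{|u|=1\}$, such that
$$g(\kappa)\,u\,\Gamma_\kappa'(u)=X_\kappa(\Gamma_\kappa(u)),\qquad\Gamma_\kappa(ju)=J\Gamma_\kappa(u),\qquad\Gamma_{\bar\kappa}(\bar u)=\overline{\Gamma_\kappa(u)},$$
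and the Laurent coefficients of $u$ and $u^{-2}$ in $w_{\kappa_*}$ are nonzero.
\end{theo}

\subsection{Putting the map into KAM form}
Fix $\kappa_*>-5/16$ with $g'(\kappa_*)\ne0$; this excludes only a discrete set. Near $(b,\kappa)=(1,\kappa_*)$ we use the parameter
$$p=(b\,g(\kappa),\,b),\qquad p_*=(g(\kappa_*),1).$$
This change of parameters is biholomorphic and commutes with complex conjugation.

\begin{prop}\label{prop:form}
Let $r\in(0,1/10)$ be small enough and let $\eps>0$. For all small enough $\delta$ and all $|p-p_*|<2r$ there are holomorphic embeddings $\Xi_p:U_{5r}\to\C^2$ such that:
\begin{enumerate}
\item[(a)] on $U_{4r}$, the map $f_p=\Xi_p^{-1}\circ h\circ\Xi_p$ is defined and
\begin{equation}\label{eq:form}
f_p(\zeta)=\Lambda_p\zeta+\delta F(p,\zeta),\qquad F\text{ holomorphic},\quad|F|\le\eps;
\end{equation}
\item[(b)] $\sigma\circ\Xi_p(\zeta)=\Xi_{\bar p}(\bar\zeta)$;
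\item[(c)] some constant multiple of $\zeta_1\det D\Xi_p(\zeta)$ is within $\eps$ of $1$;
\item[(d)] there is a polynomial $R$ with $|R\circ\Xi_p(\zeta)-w_\kappa(\zeta_1)|\le\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $\kappa$ and write $\fD=g\,u\,\partial_u$ and $T=(T_1,T_2)=X\circ\Gamma=\fD\Gamma$. Then $\fD T=DX(\Gamma)T$. Replacing $\Gamma(u)$ by $\Gamma(\ell u)$, with $\ell$ real and close to 1, we may assume that $T_2$ has no zero on the unit circle. The vector $N_0=(1/T_2,0)$ satisfies
$$DX(\Gamma)N_0-\fD N_0=N_0+aT,\qquad a=-2w/T_2^2.$$
Since $a(ju)=j^{-1}a(u)$, the series $a=\sum a_ku^k$ involves only exponents $k\equiv-1\pmod3$. For these $k\ge2$ or $k\le-1$, so $\Re g<-1/2$ keeps $1+gk$ away from 0. Thus $\phi=\sum a_ku^k/(1+gk)$ solves $\phi+\fD\phi=a$, and $N=N_0+\phi T$ satisfies
$$DX(\Gamma)N=\fD N+N,\qquad\det(T,N)=-1,\qquad jN(ju)=JN(u).$$
For $0<\rho\le1$ define
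$$\Theta(\zeta)=\Gamma(\zeta_1)+\rho\,\zeta_2N(\zeta_1),\qquad\text{so that}\quad\Theta(j\zeta)=J\Theta(\zeta).$$

The map $\Gamma$ is injective on the unit circle. Indeed, if $\Gamma(\lambda u)=\Gamma(u)$ at one point, with $|\lambda|=1$, the differential equation makes this an identity, and the coefficient of $u$ in $w$ gives $\lambda=1$. Since $\det(T,N)\neq0$, the map $\Theta$ is therefore an embedding of a neighborhood of $\overline{U_{5r}}$ for all $|p-p_*|\le2r$, provided $r$ is small. A value of $r$ that works for $\rho=1$ works for all $\rho$, and $(D\Theta)^{-1}=O(1/\rho)$.

The equations for $\Gamma$ and $N$ give $X\circ\Theta=D\Theta\cdot(g\zeta_1,\zeta_2)+O(\rho^2)$. So the pull-back of $X$ by $\Theta$ is $(g\zeta_1,\zeta_2)+O(\rho)$. Set $\Xi_p=\cC_b\circ\Theta$. By Proposition \ref{prop:vf},
$$f_p(\zeta)=j\bigl(\zeta+iB(g\zeta_1,\zeta_2)\bigr)+O(\delta\rho)+O_\rho(\delta^{4/3}),$$
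which means that $F=O(\rho)+O_\rho(\delta^{1/3})$. Also $\zeta_1\det D\Theta=-(\rho/g)(1+O(\rho))$. Choosing first $\rho$ and then $\delta$ small gives (a), (c) and (d), where $R$ is the coordinate $w$. Every step commutes with complex conjugation, which gives (b).
\end{proof}

\section{A criterion for exotic rotation domains and Herman rings}\label{sec:crit}

\begin{prop}\label{prop:crit}
Let $\Lambda=\diag(\lambda_1,\lambda_2)$, where $0<|\lambda_2|\le|\lambda_1|=1$ and $\lambda_1^k\lambda_2^l\ne1$ for all $(k,l)\in\Z^2\setminus\{0\}$. Let $\Phi:U_r\to\C^2$ be a holomorphic embedding with $h\circ\Phi=\Phi\circ\Lambda$. Assume that, for some polynomial $R$, the coefficients of $\zeta_1$ and $\zeta_1^{-2}$ in $R\circ\Phi$ are nonzero. Then $\Phi(U_r)$ lies in an invariant Fatou component $\Omega$ that contains no periodic point. Moreover:
\begin{enumerate}
\item if $h$ is conservative and $|\lambda_2|=1$, then $\Omega$ is an exotic rotation domain;
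\item if $|\lambda_2|<1$ and $\lambda_1=e^{2\pi i\omega}$, then $\Phi(U_r\cap\{\zeta_2=0\})$ is an attracting Herman ring with rotation number $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\Phi(U_r)$ is open, connected and forward invariant, and its points have bounded forward orbits. Hence it lies in an invariant component $\Omega$ of $\operatorname{int}K^+$. For $k\in\{1,-2\}$ the averages
$$\frac1n\sum_{s=0}^{n-1}\lambda_1^{-ks}\,R\circ h^s$$
are locally uniformly bounded on $\Omega$. In the chart $\Phi$ they converge to $R_k\zeta_1^k$, where $R_k\ne0$ is the coefficient of $\zeta_1^k$ in $R\circ\Phi$. By Vitali's theorem they converge on $\Omega$ to a holomorphic function $\phi_k$, and $\phi_k\circ h=\lambda_1^k\phi_k$.

The product $\phi_1^2\phi_{-2}$ is a nonzero constant on $\Phi(U_r)$, hence on $\Omega$. So $\phi_1$ never vanishes. Since $\lambda_1$ is not a root of unity, $\Omega$ contains no periodic point.

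In case (1), the orbit closures of the points $\Phi(\zeta)$ with $\zeta_2\ne0$ are 2-tori, so the rank is 2. In case (2), the annulus attracts $\Phi(U_r)$.
\end{proof}

\section{A KAM--Siegel theorem uniform in the resonance parameter}\label{sec:kam}

In this section constants may depend on $r$ and $p_*$, but not on $\delta\in(0,1]$, on $\eps$ or on $\nu$.

\subsection{Diophantine conditions}
Put $\chi=r^2/10$ and write $\Lambda_\nu=\diag(\lambda_1,\lambda_2)$. Let $\cD$ be the compact set of all $\nu\in\R\times\C$ such that $|\nu-p_*|\le r$, $\Im\nu_2\ge0$ and
\begin{equation}\label{eq:dioph}
|\lambda_1^k\lambda_2^l-1|\ge\frac{\chi\,\delta}{(|k|+|l|)^3}\qquad\text{for all }(k,l)\in\Z^2\setminus\{0\}.
\end{equation}
For $\nu\in\cD$ the map $\Lambda_\nu$ sends each $U_s$ into itself.

\begin{lemma}\label{lem:dioph}
The set $\cD\cap\R^2$ has positive area, so its projection $\cA$ to the first axis has positive length. If $a\in\cA$, $|b-1|\le r$ and $\Im b\ge r/8$, then $(a,b)\in\cD$.
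\end{lemma}

\begin{proof}
Let $\nu$ be real and $n=|k|+|l|$. If \eqref{eq:dioph} fails, then $x=(k+l)/3+\delta(k\nu_1+l\nu_2)$ is within $\chi\delta/(4n^3)$ of $\Z$. In one of the two coordinate directions, $x$ moves with speed between $\delta n/2$ and $\delta n$. On a segment of length $2r$ in that direction we thus remove at most $3n$ intervals, each of length at most $\chi/n^4$. There are $4n$ pairs $(k,l)$ for each $n$. The area removed from the square is therefore at most $\sum_n12\chi/n^2<2r^2$, while the square has area $4r^2$.

For $\nu=(a,b)$, condition \eqref{eq:dioph} holds for $l=0$ because $a\in\cA$. For $l\ne0$ its left side is at least $1-e^{-2\pi\delta\Im b}\ge\delta\Im b\ge\chi\delta$.
\end{proof}

\subsection{The cohomological equation}

\begin{lemma}\label{lem:coho}
Let $\nu\in\cD$ and $0<\eta<s\le3r$. If $H:U_s\to\C^2$ is bounded and holomorphic and $[H]=0$, then the equation $\delta^{-1}(\xi\circ\Lambda_\nu-\Lambda_\nu\xi)=H$ has a holomorphic solution on $U_s$ with $[\xi]=0$ and $\|\xi\|_{s-\eta}\le C\eta^{-5}\|H\|_s$.
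\end{lemma}

\begin{proof}
Divide the term in $\zeta_1^k\zeta_2^l$ of $H_i$ by $(\lambda_1^k\lambda_2^l-\lambda_i)/\delta$. The two vanishing divisors correspond to $[H]$, and the others have modulus at least $\frac12\chi(|k|+l+1)^{-3}$. On $U_{s-\eta}$ the term is bounded by $e^{-\eta(|k|+l)/2}\|H\|_s$. Summing over $(k,l)$ gives the estimate.
\end{proof}

\subsection{The linearization theorem}

\begin{theo}\label{theo:kam}
There are $\eps_0,C_0>0$ such that the following holds for $0<\delta\le\eps\le\eps_0$ and every family \eqref{eq:form} defined on $\{|p-p_*|<2r\}\times U_{4r}$.
\begin{enumerate}
\item For each $\nu\in\cD$ there are $p\in\C^2$ and a holomorphic map $\Psi:U_{2r}\to\C^2$ with
\begin{equation}\label{eq:conj}
f_p\circ\Psi=\Psi\circ\Lambda_\nu,\qquad|p-\nu|+\|\Psi-\id\|_{2r}\le C_0\eps.
\end{equation}
The map $\Psi$ is injective on $U_r$.
\item The parameter $p=P(\nu)$ is uniquely determined by \eqref{eq:conj}.
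\item One has $|\nu'-\nu|\le2|P(\nu')-P(\nu)|$ on $\cD$, and $P$ extends to a $C^1$ map of $\C^2$ with $\|DP-I\|\le1/2$ on $\cD$.
\end{enumerate}
\end{theo}

\begin{proof}
By Cauchy's estimates, on $\{|p-p_*|\le3r/2\}\times U_{7r/2}$ all second derivatives of $\delta^{-1}f_p(\zeta)$ with respect to $(p,\zeta)$ are bounded by a constant, and
\begin{equation}\label{eq:dp}
\delta^{-1}\partial_pf_p(\zeta)\,\dot p=2\pi ij\,(\dot p_1\zeta_1,\dot p_2\zeta_2)+O(\eps|\dot p|).
\end{equation}

\smallskip\noindent\emph{The Newton step.}
Write $\Lambda=\Lambda_\nu$ and $s_n=(2+2^{-n})r$. Suppose that at step $n$ we have $(p,\Psi)$ with
\begin{equation}\label{eq:ind}
|p-\nu|+\|\Psi-\id\|_{s_n}+\|D\Psi-I\|_{s_n}\le\sqrt\eps.
\end{equation}
Set $E=\delta^{-1}(f_p\circ\Psi-\Psi\circ\Lambda)$ and $e_n=\|E\|_{s_n}$. We replace $(p,\Psi)$ by $(p+\dot p,\Psi+D\Psi\,\xi)$. Since $(Df_p\circ\Psi)D\Psi=(D\Psi\circ\Lambda)\Lambda+\delta DE$, the new error is
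\begin{multline*}
\Bigl\{E+\delta^{-1}(\partial_pf_p\circ\Psi)\dot p-\delta^{-1}(D\Psi\circ\Lambda)(\xi\circ\Lambda-\Lambda\xi)\Bigr\}\\
+DE\,\xi+O\bigl((|\dot p|+|\xi|)^2\bigr).
\end{multline*}
We make the braces vanish. Consider
$$H=(D\Psi\circ\Lambda)^{-1}\bigl(E+\delta^{-1}(\partial_pf_p\circ\Psi)\dot p\bigr).$$
By \eqref{eq:dp} and \eqref{eq:ind}, the affine map $\dot p\mapsto[H]$ has linear part $2\pi ijI+O(\sqrt\eps)$. So $[H]=0$ for a unique $\dot p$, and then $|\dot p|+\|H\|_{s_n}\le Ce_n$. Let $\xi$ be given by Lemma \ref{lem:coho}. It is bounded by $C2^{5n}e_n$ on $U_{(s_n+s_{n+1})/2}$. By Cauchy's estimates, the left side of \eqref{eq:ind} increases by at most $C2^{6n}e_n$ in passing to step $n+1$. As long as \eqref{eq:ind} persists,
$$e_{n+1}\le C\,2^{10n}e_n^2.$$

\smallskip\noindent\emph{Convergence.}
Start from $(p,\Psi)=(\nu,\id)$, so that $e_0\le\eps$. For small $\eps_0$, induction gives $e_n\le2^{-10n}\eps$ and bounds the left side of \eqref{eq:ind} by $C\eps\sum_n2^{-4n}=:C_0\eps\le\sqrt\eps$. The limit satisfies \eqref{eq:conj}. Each step is continuous in $\nu\in\cD$ and the convergence is uniform, so the limit is continuous in $\nu$.

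Any $\Psi$ as in \eqref{eq:conj} is $O(\eps)$-close to the identity in $C^1$ on $U_{7r/4}$. It is therefore injective on $U_{3r/2}$ and has an inverse $\Psi^{-1}:U_r\to U_{3r/2}$. This proves (1).

\smallskip\noindent\emph{Comparing two solutions.}
Let $(\nu,p,\Psi)$ and $(\nu',p',\Psi')$ satisfy \eqref{eq:conj}, with $\nu,\nu'\in\cD$. On $U_{r/2}$ the map $G=\Psi^{-1}\circ\Psi'=\id+O(\eps)$ satisfies
$$G\circ\Lambda_{\nu'}-\Lambda_\nu G=\Psi^{-1}\circ f_{p'}\circ\Psi'-\Psi^{-1}\circ f_p\circ\Psi'.$$
Apply $[\,\cdot\,]$. The left side gives $(\Lambda_{\nu'}-\Lambda_\nu)[G]$. With $\nu_t=\nu+t(\nu'-\nu)$ and $p_t=p+t(p'-p)$, we obtain
\begin{multline*}
2\pi i\,\diag([G])\int_0^1\Lambda_{\nu_t}(\nu'-\nu)\,dt\\
=\int_0^1\Bigl[(D\Psi^{-1}\circ f_{p_t}\circ\Psi')\ \delta^{-1}(\partial_pf_{p_t}\circ\Psi')(p'-p)\Bigr]dt.
\end{multline*}
By \eqref{eq:dp} and $\delta\le\eps$, the matrices acting on $\nu'-\nu$ and on $p'-p$ are both $2\pi ijI+O(\eps)$. Hence
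$$p'-p=L\,(\nu'-\nu),\qquad L=I+O(\eps).$$
This gives (2) and the inequality in (3). For the solutions constructed above, $L=L(\nu,\nu')$ is continuous on the compact set $\cD\times\cD$. So Whitney's theorem applies with $M(\nu)=L(\nu,\nu)$.
\end{proof}

\begin{cor}\label{cor:lin}
Choose $r$, then $\eps$, then $\delta$ small enough, and apply Theorem \ref{theo:kam} to the family of Proposition \ref{prop:form}. For each $\nu\in\cD$, the H\'enon map with parameter $p=P(\nu)$ satisfies the hypotheses of Proposition \ref{prop:crit} with $\Lambda=\Lambda_\nu$ and $\Phi=\Xi_p\circ\Psi$.
\end{cor}

\begin{proof}
Only the condition on $R$ needs checking. By Proposition \ref{prop:form}(d), we have $R\circ\Phi(\zeta)=w_\kappa(\zeta_1)+O(\eps)$. For small $r$ the coefficients of $\zeta_1$ and $\zeta_1^{-2}$ in $w_\kappa$ are bounded away from 0.
\end{proof}

\section{Existence of exotic rotation domains (Theorems A, A\texorpdfstring{$'$}{'} and C)}

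\subsection{Proof of Theorem C}
Take $\kappa_*\in\cK$ with $g'(\kappa_*)\ne0$. Take $r$ so small that every real $p$ with $|p-p_*|<2r$ corresponds to a point $(b,\kappa)\in(\frac12,\frac32)\times\cK$. Let $\nu\in\cD\cap\R^2$, and let $p$, $\Psi$ and $\Phi$ be as in Corollary \ref{cor:lin}.

We claim that $p$ is real. Set $\Psi^*(\zeta)=\overline{\Psi(\bar\zeta)}$. By Proposition \ref{prop:form}(b),
$$\Phi^*(\zeta):=\sigma\circ\Phi(\bar\zeta)=\Xi_{\bar p}\circ\Psi^*(\zeta).$$
Since $\overline{\Lambda_\nu}=\Lambda_\nu^{-1}$, relation \eqref{eq:rev} gives $h_{\bar\beta,\bar c}\circ\Phi^*=\Phi^*\circ\Lambda_\nu$. So $(\bar p,\Psi^*)$ also satisfies \eqref{eq:conj}, and $\bar p=p$ by Theorem \ref{theo:kam}(2).

Thus $h$ is conservative, and by Proposition \ref{prop:crit} it has an invariant exotic rotation domain. The set $P(\cD\cap\R^2)\subset\R^2$ is compact. It has positive area, because the Lipschitz map $P^{-1}$ sends it onto $\cD\cap\R^2$. The same then holds in the coordinates $(b,\kappa)$.\qed

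\subsection{Proof of Theorems A and A\texorpdfstring{$'$}{'}}
We apply Theorem C with $\delta/2$ in place of $\delta$, so that $b=2\mbeta$. For Theorem A we take $\cK=(\frac1{16},\frac3{16})$, and for Theorem A$'$ we take $\cK=(\frac5{16},\frac38)$.

On the rectangle $[0,\frac34]\times[\frac14,\frac34]$, formula \eqref{eq:kappa} defines real Lipschitz maps $(\tau,\mbeta)\mapsto(b,\kappa)$ and, with $\tau=\tau_\delta(t,\mbeta)$, $(t,\mbeta)\mapsto(b,\kappa)$. As $\delta\to0$, the function $\kappa$ converges uniformly to $\tau(2-\tau)/4$ in the first case and to $(1+t^2)/4$ in the second. By the intermediate value theorem, the image contains $(\frac12,\frac32)\times\cK$ for small $\delta$. Lipschitz maps of the plane preserve null sets, so the preimage of the set given by Theorem C has positive measure.

It remains to examine the fixed points, where $t_\pm=\cos\pi\beta\pm\sqrt3\pi\vartheta\sqrt{1-4\kappa}$ by \eqref{eq:fixed}. If $\kappa>1/4$, then $t_\pm$ and hence $\alpha_\pm$ are not real, and both fixed points are hyperbolic. If $\kappa<1/4$, the $t_\pm$ are distinct points of $(-1,1)$, and the maps $(\beta,c)\mapsto(\beta/2+\alpha_\pm,\beta/2-\alpha_\pm)$ are local diffeomorphisms of $\R^2$. After removing a null set from the set given by Theorem C, Siegel's theorem applies at both fixed points.\qed

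\section{Existence of Herman rings (Theorem B)}

Take $\mbeta_0=1$. The parameters depend on $\delta$ and $\mbeta$ only through their product. Replacing $(\delta,\mbeta)$ by $(\delta\mbeta_1,\mbeta/\mbeta_1)$, we may therefore assume $\mbeta_1=1$.

Choose $\kappa_*\in(0,1/4)$ with $g'(\kappa_*)\neq0$. By the implicit function theorem, the second equation in \eqref{eq:kappa} has a holomorphic solution $\tau=\tau(\kappa,\vartheta)$ for $(\kappa,\vartheta)$ near $(\kappa_*,0)$, and this solution is univalent in $\kappa$. We take $r$ and $\delta$ so small that all parameters considered lie in its domain, and we use Corollary \ref{cor:lin}. Put $\varphi_0=r/2$. For $\varphi\in(\varphi_0/2,\varphi_0)$ and $\mbeta$ near 1, the number $b=\mbeta e^{i\varphi}$ satisfies $|b-1|\le r$ and $\Im b\ge r/8$. By Lemma \ref{lem:dioph}, $\nu=(a,b)$ belongs to $\cD$ for every $a\in\cA$. Here $|\lambda_2|<1$, so the H\'enon map with parameter $P(\nu)$ has an attracting Herman ring with rotation number
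$$\omega=\tfrac13+\delta a.$$

We check that this map has the prescribed value of $\beta$, that is, $P_2(\nu)=b$. Put $\Delta(\zeta)=\zeta_1\det D\Phi(\zeta)$. Taking Jacobians in $h\circ\Phi=\Phi\circ\Lambda_\nu$ gives
$$e^{2\pi i\delta P_2(\nu)}\,\Delta=e^{2\pi i\delta b}\,\Delta\circ\Lambda_\nu.$$
The functions $\Delta$ and $\Delta\circ\Lambda_\nu$ have the same mean on the circle $\{|\zeta_1|=1,\ \zeta_2=0\}$. This mean is nonzero, by Proposition \ref{prop:form}(c) and because $\Psi$ is close to the identity. Since $|P_2(\nu)-b|<1/\delta$, we get $P_2(\nu)=b$.

Now choose $a_0\in\cA$ all of whose neighborhoods meet $\cA$ in positive measure. By Theorem \ref{theo:kam}(3), the extension of $P$ satisfies $\Re\partial_aP_1(a,\mbeta e^{i\varphi})>0$ for $(a,\mbeta)$ in a small rectangle $I_0\times I'$ around $(a_0,1)$. So $a\mapsto P_1(a,b)$ embeds $I_0$ in $\C$. Set $I=\frac13+\delta I_0$, $A=\frac13+\delta(\cA\cap I_0)$ and
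$$\check\tau(\tfrac13+\delta a,\mbeta)=\tau\Bigl(g^{-1}\bigl(P_1(a,b)/b\bigr),\ \delta b\Bigr),\qquad b=\mbeta e^{i\varphi}.$$
These have all the required properties.\qed

\section{Proof of the periodic orbit theorem}\label{sec:orbit}

\subsection{The equation in Fourier coefficients}
We identify a sequence $v=(v_n)_{n\in6\Z-1}$ with the series $v(\theta)=\sum v_ne^{in\theta}$, and products are products of series. Thus $v^7$ is again indexed by $6\Z-1$. Let $\|v\|=\sum|v_n|$ be the norm of $\ell^1$, and let $\cB$ be the Banach space with norm $\sum n^2|v_n|$. Put $Q(x)=x^2-x+\kappa$. We study the system
\begin{equation}\label{eq:sys}
Q(\gamma n)\,v_n=(v^7)_n\quad(n\in6\Z-1),\qquad\sum_nn\,v_n=0,
\end{equation}
in the unknowns $(\kappa,\gamma,v)\in\R^2\times\cB$. With $\fD=-i\gamma\,\partial_\theta$, the first equation reads
\begin{equation}\label{eq:ode}
\fD^2v-\fD v+\kappa v=v^7.
\end{equation}
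The second says that $v'(0)=0$, and it fixes the origin of time. Let $\cS$ be the set of solutions with
$$\kappa>-5/16,\qquad\gamma>1/4,\qquad v_n>0\ \text{ for all }n.$$
We shall show that $\cS$ is nonempty and that $\kappa:\cS\to(-5/16,\infty)$ is a proper local homeomorphism.

\begin{lemma}[Positivity]\label{lem:pos}
Consider a real solution with $v_{-1},v_5>0$. Assume that for each $n$, either $v_n\ge0$ or $Q(\gamma n)>7\|v\|^6$. Then $v_n>0$ for all $n$.
\end{lemma}

\begin{proof}
Split the sequence into its positive and negative parts, $v=v^+-v^-$. If $v_n<0$, then $Q(\gamma n)v^-_n=-(v^7)_n\le\bigl((v^++v^-)^7-(v^+)^7\bigr)_n$. If $v^-\ne0$, summing gives
$$7\|v\|^6\|v^-\|<\|v\|^7-\|v^+\|^7\le7\|v\|^6\|v^-\|,$$
which is absurd. So all $v_n$ are nonnegative. If $v_n>0$, then $(v^7)_{n-6}\ge v_nv_{-1}^6>0$ and $(v^7)_{n+6}\ge v_nv_{-1}^4v_5^2>0$, so $v_{n\pm6}\ne0$ by \eqref{eq:sys}.
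\end{proof}

\subsection{Birth of the orbit}

\begin{lemma}\label{lem:birth}
The set $\cS$ is nonempty.
\end{lemma}

\begin{proof}
Put $v=t^{1/6}\hat v$ and consider the equations
$$Q(\gamma n)\hat v_n=t\,(\hat v^7)_n,\qquad\sum n\hat v_n=0,\qquad\hat v_5=1.$$
For $t=0$ they are solved by $\kappa=-5/16$, $\gamma=1/4$ and $\hat v=5e^{-i\theta}+e^{5i\theta}$, because then $Q(\gamma n)=(n+1)(n-5)/16$.

The derivative in $(\kappa,\gamma,\hat v)$ at this point maps $\R^2\times\cB$ to $\ell^1\times\R^2$. It is Fredholm of index 0, since multiplication by $\gamma^2n^2$ is an isomorphism $\cB\to\ell^1$ and all other terms are compact. Let $(\dot\kappa,\dot\gamma,\xi)$ be in its kernel. The equations with $n\ne-1,5$ and the two normalizations give $\xi=0$. The equations with $n=-1,5$ give $\dot\kappa+\frac32\dot\gamma=\dot\kappa+\frac{15}2\dot\gamma=0$. So the derivative is invertible, and the solution continues to small $t$.

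Differentiating the equations with $n=-1,5$ with respect to $t$ at $t=0$ gives
$$\dot\kappa+\tfrac32\dot\gamma=7\cdot5^5,\qquad\dot\kappa+\tfrac{15}2\dot\gamma=21\cdot5^5.$$
Hence $2\dot\kappa=3\dot\gamma=7\cdot5^5>0$. For small $t>0$ we thus have $\kappa>-5/16$ and $\gamma>1/4$. Lemma \ref{lem:pos} applies, since $Q(\gamma n)\ge4$ for $n\ne-1,5$ and $\|v\|^6=O(t)$.
\end{proof}

\subsection{Local continuation}

\begin{lemma}\label{lem:local}
Let $(\kappa_0,\gamma_0,v^0)$ solve \eqref{eq:sys}, with $\gamma_0>1/4$, $v^0\ne0$ and all $v^0_n\ge0$. The nearby complex solutions form the graph of a holomorphic map $\kappa\mapsto(\gamma,v)$, which is real for real $\kappa$. If all $v_n^0$ are positive, so are all $v_n$ for real $\kappa$ near $\kappa_0$. If $v_n^0=0$ for some $n$, then $v_n=0$ on the graph.
\end{lemma}

\begin{proof}
We drop the index 0. As above, the derivative of \eqref{eq:sys} in $(\gamma,v)$ is Fredholm of index 0. We show that it is injective.

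Let $\cL=Q(\fD)-7v^6$. The operator $\cM y(\theta)=e^{i\pi/3}y(\theta+\pi/3)$ fixes every series indexed by $6\Z-1$. It acts on the two-dimensional space of solutions of $\cL y=0$ on $\R$, and it fixes the nonzero solution $v'=\partial_\theta v$. Wronskians of solutions are multiples of $e^{i\theta/\gamma}$, so on this space
$$\det\cM=\exp\Bigl(\frac{i\pi}3\Bigl(2+\frac1\gamma\Bigr)\Bigr)\ne1,$$
because $0<1/\gamma<4$. Hence 1 is an algebraically simple eigenvalue of $\cM$.

An element $(\dot\gamma,\xi)$ of the kernel satisfies $\cL\xi+(\dot\gamma/\gamma)Q'(\fD)\fD v=0$ and $\xi'(0)=0$. Since $\cL(\theta v')=Q'(\fD)\fD v$, the function $y=\xi+(\dot\gamma/\gamma)\theta v'$ solves $\cL y=0$. Also
$$\cM y-y=\frac{\pi\dot\gamma}{3\gamma}\,v'.$$
Simplicity forces $\dot\gamma=0$ and $\xi\in\C v'$. As $v''(0)=-\sum n^2v_n\ne0$, we get $\xi=0$. The implicit function theorem now gives the graph.

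Positivity persists by Lemma \ref{lem:pos}: near the given solution, $Q(\gamma n)>7\|v\|^6$ for all $n$ outside a fixed finite set.

Finally, the support $\Sigma$ of $v^0$ is stable under sums of seven terms, by \eqref{eq:sys} and nonnegativity. So the system restricts to sequences supported on $\Sigma$. The restricted derivative is again injective and Fredholm of index 0. By uniqueness, the graph lies in this subspace.
\end{proof}

\subsection{A priori bounds}
Let $(\kappa,\gamma,v)\in\cS$. For $N\in6\Z-2$ put $S=\gamma N$ and
$$a_N=\sum_{n+m=N}v_nv_m,\qquad d_N=\sum_{n+m=N}\Delta^2\,v_nv_m,\qquad\text{where }\Delta=\frac{\gamma(n-m)}2.$$
The identity $v\,(v^7)'=7v^7v'$ and \eqref{eq:sys} give
$$\sum_{n+m=N}\gamma(n-7m)\,Q(\gamma n)\,v_nv_m=0,\qquad\sum_{n+m=N}Q(\gamma n)\,v_nv_m=(v^8)_N.$$
Here $\gamma(n-7m)=8\Delta-3S$ and $Q(\gamma n)=Q(S/2)+(S-1)\Delta+\Delta^2$. The terms odd in $\Delta$ cancel when $n$ and $m$ are exchanged. What remains is
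\begin{equation}\label{eq:key}
(5S-8)\,d_N=3S\,Q(S/2)\,a_N,\qquad(v^8)_N=Q(S/2)\,a_N+d_N.
\end{equation}

\begin{lemma}[The frequency]\label{lem:freq}
On $\cS$, the number $\gamma$ lies in the closed interval with endpoints $2/5$ and $\gamma_*(\kappa)=(2+\sqrt{4+11\kappa})/11>1/4$. Moreover $\gamma=2/5$ if and only if $\kappa=4/25$.
\end{lemma}

\begin{proof}
For $N=4$ we have $|\Delta|=\gamma|n-2|\ge3\gamma$. So $d_4=3\gamma(3\gamma+q)a_4$ for some $q\ge0$. The first identity in \eqref{eq:key} becomes
$$\kappa=11\gamma^2-4\gamma+(5\gamma-2)\,q.$$
The function $11\gamma^2-4\gamma$ increases on $[1/4,\infty)$. It takes the values $-5/16$, $4/25$ and $\kappa$ at $1/4$, $2/5$ and $\gamma_*(\kappa)$ respectively. So $\gamma\ge2/5$ implies $\gamma\le\gamma_*$, and $\gamma\le2/5$ implies $\gamma\ge\gamma_*$. If $\kappa=4/25$, the interval reduces to $\{2/5\}$. If $\gamma=2/5$, the displayed formula gives $\kappa=4/25$.
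\end{proof}

\begin{lemma}[The amplitude]\label{lem:proper}
The part of $\cS$ lying over a compact subset of $(-5/16,\infty)$ is compact.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:freq}, $\gamma$ stays in a compact subset of $(1/4,\infty)$. Let $V=\sum v_n$ and $M=\sum\gamma^2n^2v_n$. Summing \eqref{eq:sys} and using $\sum nv_n=0$, we get
\begin{equation}\label{eq:sums}
M+\kappa V=V^7,\qquad\sum_Nd_N=\tfrac12MV,\qquad\sum_NS^2a_N=2MV.
\end{equation}
Since $(n+1)(n-5)\ge0$ on $6\Z-1$, we have $M\ge5\gamma^2V$. This gives the lower bound $V^6\ge\kappa+5/16$.

For $N\ne4$ we have $|5S-8|\ge4$, because $\gamma>1/4$. The ratio $3SQ(S/2)/(5S-8)$ is asymptotic to $\frac3{20}S^2$ for large $|S|$. So \eqref{eq:key} gives $d_N\le(\frac15S^2+C)a_N$ for $N\ne4$. Summing over $N$ yields $\frac12MV\le d_4+\frac25MV+CV^2$, that is,
$$MV\le10\,d_4+CV^2.$$
To bound $d_4$, we use positivity and \eqref{eq:key} with $N=16$:
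$$a_4^4\le(v^8)_{16}\le Ca_{16}\le CV^2.$$
When $n+m=4$ we have $\Delta^2=\gamma^2|n-2|\,|m-2|$. The Cauchy--Schwarz inequality then gives
$$d_4\le a_4^{1/2}\sum_n\gamma^2(n-2)^2v_n\le CV^{1/4}(M+4\gamma^2V).$$
If $V\ge1$, these inequalities and \eqref{eq:sums} give $V^8\le CV^{29/4}$. So $V$ and $M$ are bounded.

Thus $v$ is bounded in $\cB$. Any sequence of such solutions has a subsequence along which $\kappa$ and $\gamma$ converge and $v$ converges for the norm $\sum|nv_n|$. The equation $\gamma^2n^2v_n=(v^7)_n+(\gamma n-\kappa)v_n$ then gives convergence in $\cB$. The limit is a nonzero, nonnegative solution with $\gamma>1/4$. By the last assertion of Lemma \ref{lem:local}, none of its coefficients vanishes, so it belongs to $\cS$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:orbit}}
By Lemmas \ref{lem:birth}, \ref{lem:local} and \ref{lem:proper}, the projection $\cS\to(-5/16,\infty)$ is a nonempty finite covering of an interval. It therefore has a global section $\kappa\mapsto(\gamma(\kappa),v(\kappa))$, which is real analytic. Set $g=-2\gamma$. Then $g<-1/2$, and $g$ is nonconstant by Lemma \ref{lem:freq}.

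The section extends holomorphically to complex $\kappa$ near $\kappa_*$. The function $v(\theta)$ solves the analytic equation \eqref{eq:ode} with initial data holomorphic in $\kappa$. Hence it extends holomorphically in $(\kappa,\theta)$ to a neighborhood of $\{\kappa_*\}\times\R$. Put $u=e^{-2i\theta}$, so that $\fD=g\,u\,\partial_u$, and define
$$w_\kappa(u)=v^2=\sum_{N\in6\Z-2}a_Nu^{-N/2},\qquad z_\kappa=\frac12-\frac{\fD w_\kappa}{2w_\kappa}=\frac12-\frac{\fD v}v.$$
Then $\fD w=w(1-2z)$, and \eqref{eq:ode} gives $\fD z=z^2+\kappa-\frac14-w^3$.

The exponents $-N/2$ are congruent to 1 modulo 3, so $\Gamma_\kappa(ju)=J\Gamma_\kappa(u)$. For real $\kappa$ all $a_N$ are positive. This gives the symmetry under conjugation, and shows that the coefficients $a_{-2}$ and $a_4$ of $u$ and $u^{-2}$ are nonzero. Finally, replace $u$ by $\ell u$, with $\ell$ real and close to 1, so that $w_{\kappa_*}$ has no zero on the unit circle. All these properties are preserved, and $z_\kappa$ is then holomorphic near the circle.\qed

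\begin{rem}
The quantity $-2\gamma_*(\kappa)$ is the two-mode approximation of the frequency used in \cite[Section 15]{K} to start the numerical search. Lemma \ref{lem:freq} shows that it is a rigorous one-sided bound. At $\kappa=1/4$ the lemma gives $-0.837<g<-0.8$, in agreement with the value $-0.8345\ldots$ computed there.
\end{rem}

\begin{thebibliography}{BS2}

\bibitem[A]{A} V. I. Arnold, \emph{Small denominators. I. Mapping the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.

\bibitem[B]{B} E. Bedford, \emph{Fatou components for conservative holomorphic surface automorphisms}, in: Geometric Complex Analysis, Springer Proc. Math. Stat. \textbf{246}, 2018.

\bibitem[BS1]{BS1} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103} (1991), 69--99.

\bibitem[BS2]{BS2} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. II. Stable manifolds and recurrence}, J. Amer. Math. Soc. \textbf{4} (1991), 657--679.

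\bibitem[C]{Cao} J. Cao, \emph{Dynamics on projective K3 surfaces: Herman rings}, arXiv:2609.38013.

\bibitem[FM]{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem[GY]{GY} N. Goncharuk and M. Yampolsky, \emph{Rotation domains for maps of bounded type}, arXiv:2605.20376.

\bibitem[K]{K} R. Krikorian, \emph{Existence of Exotic rotation domains and Herman rings for quadratic H\'enon maps}, arXiv:2511.01044.

\bibitem[M]{M} J. Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. \textbf{169} (1967), 136--176.

\bibitem[P]{P} A. S. Pyartli, \emph{Birth of complex invariant manifolds close to a singular point of a parametrically dependent vector field}, Funct. Anal. Appl. \textbf{6} (1972), 339--340.

\bibitem[Ra]{Ra} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. \textbf{7} (1971), 487--513.

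\bibitem[R\"u]{Ru} H. R\"ussmann, \emph{Kleine Nenner. II. Bemerkungen zur Newtonschen Methode}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 1--10.

\bibitem[U1]{U1} S. Ushiki, \emph{Exotic rotation domains in complex H\'enon dynamics}, slides, 2023, \url{https://www.math.kyoto-u.ac.jp/~ushiki/papers/HenRotDom.pdf}.

\bibitem[U2]{U2} S. Ushiki, \emph{Attracting Herman rings for H\'enon dynamics}, slides, 2024, \url{https://www.math.kyoto-u.ac.jp/~ushiki/papers/HerHen.pdf}.

\bibitem[W]{W} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem[Y]{Y} M. Yampolsky, \emph{KAM-renormalization and Herman rings for 2D maps}, C. R. Math. Rep. Acad. Sci. Canada \textbf{43} (2021), 78--86.

\bibitem[Z]{Z} E. Zehnder, \emph{A simple proof of a generalization of a theorem by C. L. Siegel}, in: Geometry and Topology, Lecture Notes in Math. \textbf{597}, Springer, 1977, 855--866.

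\end{thebibliography}

\end{document}
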